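\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\modA}{\operatorname{mod}\text{-}A}
\newcommand{\db}[1]{\mathbf D^b(#1)}
\newcommand{\lto}{\longrightarrow}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
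\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\newcommand{\wu}{\widetilde u}
\newcommand{\wX}{\widetilde X}

\title{Quiver algebras and the Euler sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Orlov's theorem that the modules over a quiver algebra $A$ on $n$ ordered vertices can be realized, with all their Ext groups, as vector bundles on a tower of projective bundles, the simple modules becoming line bundles. Each vertex is added by one explicit formula, which comes from the Euler sequence on the projective line. The resulting variety has dimension $\dim A+n$.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to give a simple proof of the main theorem of Orlov's paper \cite[Th.~2.6]{O_q}. Let $A$ be a quiver algebra on $n$ ordered vertices over an arbitrary field. The theorem provides a tower of projective bundles $X$ and an exact functor $u:\modA\to\coh X$ that takes simple modules to line bundles and is fully faithful on bounded derived categories. In particular, $A$ is the endomorphism algebra of a strong exceptional collection of vector bundles. An embedding of $\db{\modA}$ in which modules may go to complexes had been obtained earlier in \cite[Th.~5.8]{O_glue}, and the construction of \cite{O_q} was later generalized to a class of quasi-hereditary algebras in \cite{O_surv}.

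Let us recall how the proof in \cite{O_q}, the only one known to us, proceeds. The vertices are added one at a time. The radical of the new projective module is already realized by a vector bundle $\cM$. One chooses an exact sequence of vector bundles
\[
0\lto\cM\lto\cN^{\oplus r}\lto\cF\lto0
\]
and sends the new simple module to the tautological line bundle on $\PP(\cF)$. The auxiliary line bundle $\cN$ must be left orthogonal to the image of the functor and, at the same time, positive enough for such a sequence to exist. For this reason the induction carries additional hypotheses of orthogonality, global generation and vanishing of cohomology (the third part of property (V) in \cite{O_q}), which are restored after each step by Serre's theorems. Full faithfulness is then obtained by computing an endomorphism algebra and applying Keller's theorem on DG categories.

We keep two of Orlov's ideas: the induction on vertices, and the tautological bundle as the image of the new simple module. Our observation is that no positivity is needed. After passing from $X$ to $X\times\PP^1$ one can use the Euler sequence
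\[
0\lto\cM\lto\cM(1)^{\oplus2}\lto\cM(2)\lto0,
\]
whose middle term is left orthogonal to \emph{everything} pulled back from $X$. The auxiliary line bundle disappears, together with all the hypotheses on it. Moreover, this sequence is functorial in $\cM$, so the new functor can be written down on all modules at once as a kernel (Construction~\ref{constr}), and it is visibly exact. Full faithfulness is then checked by pairing projective modules with simple ones, without DG categories or endomorphism algebras. The only geometric input to this argument is the cohomology of $\cO$ and $\cO(\pm1)$ on a projective bundle. Since nothing has to be taken sufficiently large, we also obtain the formula $\dim X=\dim A+n$ (Theorem~\ref{main}).

In the last section we write out the construction for quivers with two and three vertices. For the Kronecker quiver it leads to a bundle on $\PP^1\times\PP^1$ that appears in an example in \cite[\S3.1]{O_q}.

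\section{Quiver algebras and projective bundles}

\subsection{Projective and simple modules}
Let $\kk$ be a field. All functors are assumed to be $\kk$-linear. A \emph{quiver algebra on $n$ ordered vertices} is an algebra $A=\kk Q/I$, where $Q$ is a finite quiver with vertices $1,\dots,n$, each arrow goes from a smaller vertex to a larger one, and the ideal $I$ is generated by linear combinations of paths of length at least two. We write $\modA$ for the category of finite dimensional right $A$-modules. Let $S_i$ be the one-dimensional simple module at the vertex $i$ and let $P_i=e_iA$ be its projective cover, spanned by the paths ending at $i$. Then
\begin{equation}\label{homs}
\dim\Hom(P_i,S_j)=\delta_{ij},\qquad \End(P_i)=\kk,\qquad \Hom(P_j,P_i)=0\ \text{ for } j>i.
\end{equation}
In particular, all composition factors of the kernel of $P_i\twoheadrightarrow S_i$ are of the form $S_j$ with $j<i$.

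The following criterion is a form of the standard d\'evissage argument of Beilinson \cite{Be}. An equality $\Ext^\bullet=\kk$ always means that $\kk$ sits in degree zero.

\begin{lemma}\label{criterion}
Let $X$ be a variety and let $u:\modA\to\coh X$ be an exact functor such that $\Ext^\bullet(u(P_i),u(S_j))$ is $\kk$ for $i=j$ and is zero for $i\ne j$. Then the induced functor $\bu:\db{\modA}\to\db{\coh X}$ is fully faithful.
\end{lemma}

\begin{proof}
Consider the maps $\Hom(M,N[l])\to\Hom(\bu M,\bu N[l])$ for $l\in\mathbb Z$. They are bijective for $M=P_i$ and $N=S_j$. Indeed, both sides vanish unless $i=j$ and $l=0$. In that case both are one-dimensional, and $P_i\twoheadrightarrow S_i$ goes to a surjection onto a nonzero sheaf, hence to a nonzero map.

The modules $S_j$ generate $\db{\modA}$ as a triangulated category. So do the modules $P_i$, because by induction on $i$ the module $S_i$ lies in the triangulated subcategory generated by $P_1,\dots,P_i$. The five lemma, applied in each variable, now gives bijectivity for all $M$ and $N$.
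\end{proof}

\subsection{Projective bundles}
Let $\cF$ be a vector bundle of rank $r\ge2$ on a smooth projective variety $Y$. Let $p:\PP(\cF)\to Y$ be the bundle of lines in $\cF$ and let $\cL\subset p^*\cF$ be the tautological line bundle. Then $\mathbf Rp_*\cO=\cO$, $\mathbf Rp_*\cL=0$, and the natural map $\cF^\vee\to\mathbf Rp_*\cL^\vee$ is an isomorphism (see \cite[II.7.11 and Ex.~III.8.4]{Ha}). By the projection formula, for any vector bundles $\cG,\cH$ on $Y$ we get
\begin{align}
\Ext^\bullet(p^*\cH,\,p^*\cG)&\cong\Ext^\bullet(\cH,\cG),\label{pb1}\\
\Ext^\bullet(p^*\cH,\,\cL\otimes p^*\cG)&=0,\label{pb2}\\
\Ext^\bullet(p^*\cF,\,p^*\cG)&\stackrel{\sim}{\lto}\Ext^\bullet(\cL,\,p^*\cG),\label{pb3}
\end{align}
where the last map is the restriction to $\cL\subset p^*\cF$. In view of (\ref{pb1}), we omit pullbacks along projective bundles from the notation.

A \emph{tower of projective bundles} is a variety obtained from $\Spec\kk$ by finitely many steps $Y\mapsto\PP(\cF)$. Such a variety $X$ is smooth and projective, and $H^\bullet(X,\cO)=\kk$ by (\ref{pb1}). It also has a full exceptional collection. This follows from the projective bundle formula \cite{O_blow}, which says that $\db{\coh\PP(\cF)}$ has a semi-orthogonal decomposition into $r$ copies of $\db{\coh Y}$.

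\section{Construction of the realization}

\subsection{Adding a vertex}
Let $X$ be a tower of projective bundles and let $u:\modA\to\coh X$ be any exact functor whose values are vector bundles, possibly zero. Let $P$ be one of the modules $P_i$. Below, a twist $(d)$ always means the tensor product with the pullback of $\cO_{\PP^1}(d)$ from the second factor of $X\times\PP^1$, and $x,y$ are the homogeneous coordinates on this factor.

\begin{construction}\label{constr}
On $X\times\PP^1$ consider the vector bundle
\[
\cF=u(P)(2)\oplus\cO(1)^{\oplus2},
\]
where the second summand serves only to make the rank at least two. Put $\wX=\PP(\cF)$, and let $t:\cL\to u(P)(2)$ be the first component of the tautological inclusion $\cL\subset\cF$. For a module $N$ define a sheaf on $\wX$ by
\begin{equation}\label{formula}
\wu(N)=\Ker\Bigl(u(N)(1)^{\oplus2}\oplus\bigl(\Hom(P,N)\otimes_\kk\cL\bigr)\stackrel{\phi_N}{\lto}u(N)(2)\Bigr),
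\end{equation}
where $\phi_N(a,b,f\otimes l)=xa+yb+u(f)(t(l))$. The map $\phi_N$ is natural in $N$, so $\wu$ is a functor $\modA\to\coh\wX$.
\end{construction}

By the Euler sequence on $\PP^1$, the map $(x,y):u(N)(1)^{\oplus2}\to u(N)(2)$ is surjective with kernel $u(N)$. Hence $\phi_N$ is surjective, and the projection to the last summand in (\ref{formula}) gives an exact sequence, natural in $N$,
\begin{equation}\label{ext}
0\lto u(N)\lto\wu(N)\lto\Hom(P,N)\otimes_\kk\cL\lto0.
\end{equation}
The outer terms are exact functors of $N$ with values in vector bundles. Therefore \emph{$\wu$ is an exact functor with values in vector bundles.}

\begin{proposition}\label{step}
For every vector bundle $\cG$ on $X$ the following equalities hold on $\wX$:
\begin{enumerate}
\item[1)] $\Ext^\bullet(\cG,\cL)=0$;
\item[2)] $\Ext^\bullet(\wu(P),\cL)=\kk$;
\item[3)] $\Ext^\bullet(\wu(P),\cG)=0$.
\end{enumerate}
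\end{proposition}

\begin{proof}
Part 1) is a case of (\ref{pb2}). Since $\End(P)=\kk$, the sequence (\ref{ext}) for $N=P$ reads $0\to u(P)\to\wu(P)\to\cL\to0$. Using 1) for $\cG=u(P)$, we obtain
\[
\Ext^\bullet(\wu(P),\cL)\cong\Ext^\bullet(\cL,\cL)\cong H^\bullet(\wX,\cO)=\kk,
\]
which is 2).

To prove 3), note first that
\begin{equation}\label{twist}
\Ext^\bullet(\cH(1),\cG)=0\quad\text{for every vector bundle $\cH$ on $X$.}
\end{equation}
This holds on $X\times\PP^1$ by (\ref{pb2}) for the projection to $X$, and hence on $\wX$ by (\ref{pb1}). Now apply $\Ext^\bullet(-,\cG)$ to the defining sequence
\[
0\lto\wu(P)\lto u(P)(1)^{\oplus2}\oplus\cL\xrightarrow{\ (x,\,y,\,t)\ }u(P)(2)\lto0.
\]
The summand $u(P)(1)^{\oplus2}$ contributes nothing by (\ref{twist}), so it suffices to show that $t$ induces an isomorphism on $\Ext^\bullet(-,\cG)$. But $t$ is the composition
\[
\cL\lto\cF=u(P)(2)\oplus\cO(1)^{\oplus2}\lto u(P)(2).
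\]
The first arrow induces an isomorphism by (\ref{pb3}), and the second by (\ref{twist}).
\end{proof}

\subsection{The main theorem}
It remains to apply the construction once for each vertex, starting from the zero functor.

\begin{theorem}\label{main}
For every quiver algebra $A$ on $n$ ordered vertices there are a smooth projective variety $X$ and an exact functor $u:\modA\to\coh X$ with the following properties:
\begin{enumerate}
\item[1)] the functor $\bu:\db{\modA}\to\db{\coh X}$ induced by $u$ is fully faithful;
\item[2)] $u(S_i)$ is a line bundle for every $i$;
\item[3)] $u(N)$ is a vector bundle for every module $N$;
\item[4)] $X$ is a tower of projective bundles, and so it has a full exceptional collection.
\end{enumerate}
Moreover, one can take $X$ of dimension $\dim_\kk A+n$.
\end{theorem}

\begin{proof}
Put $X_0=\Spec\kk$ and $u_0=0$. For $m=1,\dots,n$ let $(X_m,u_m)$ be the result of Construction~\ref{constr} applied to $(X_{m-1},u_{m-1})$ and $P=P_m$. Each $X_m$ is a tower of projective bundles, and each $u_m$ is exact with values in vector bundles. We claim that
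\begin{enumerate}
\item[(a)] $u_m(S_j)$ is a line bundle for $j\le m$ and is zero for $j>m$;
\item[(b)] for $i,j\le m$ the space $\Ext^\bullet(u_m(P_i),u_m(S_j))$ is $\kk$ if $i=j$ and is zero otherwise.
\end{enumerate}
This is trivial for $m=0$. Assume it for $m-1$. By (\ref{ext}) and (\ref{homs}),
\[
u_m(P_i)\cong u_{m-1}(P_i)\ \ (i<m),\qquad
u_m(S_j)\cong u_{m-1}(S_j)\ \ (j\ne m),\qquad
u_m(S_m)\cong\cL,
\]
where the last isomorphism uses $u_{m-1}(S_m)=0$. This gives (a) and, by (\ref{pb1}), the case $i,j<m$ of (b). The remaining cases $i<m=j$, $i=j=m$ and $j<m=i$ are parts 1), 2) and 3) of Proposition~\ref{step}, respectively. The claim is proved.

Take $X=X_n$ and $u=u_n$. Property 1) follows from (b) and Lemma~\ref{criterion}, property 2) is (a), and properties 3) and 4) hold by construction.

Finally, by (a) the rank of $u_{m-1}(P_m)$ is the number of composition factors $S_j$ of $P_m$ with $j<m$, which is $\dim P_m-1$. So at the $m$-th step $\cF$ has rank $\dim P_m+1$, and $\dim X_m=\dim X_{m-1}+1+\dim P_m$. Summing over $m$, we get $\dim X=\dim A+n$.
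\end{proof}

As in \cite{O_q}, the theorem has the following consequences for exceptional collections.

\begin{corollary}\label{bundles}
The vector bundles $\cE_i=u(P_i)$ form a strong exceptional collection on $X$. Their direct sum has rank $\dim A$ and endomorphism algebra $A$.
\end{corollary}

\begin{proof}
The collection $(P_1,\dots,P_n)$ is strong exceptional with endomorphism algebra $A$, and $\bu$ is fully faithful. By exactness and property 2), the rank of $u(N)$ is $\dim N$.
\end{proof}

\begin{corollary}
Let $\cT$ be a triangulated category with finite dimensional Hom spaces, a DG enhancement, and a full strong exceptional collection $(E_1,\dots,E_n)$. Then $\cT$ admits a fully faithful functor to the derived category of a tower of projective bundles under which every $E_i$ becomes a vector bundle.
\end{corollary}

\begin{proof}
The algebra $A=\End(\bigoplus E_i)$ is a quiver algebra on $n$ ordered vertices, and by \cite{Bo,Ke} there is an equivalence $\cT\cong\db{\modA}$ taking $E_i$ to $P_i$. Compose it with $\bu$.
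\end{proof}

\begin{remark}\label{small}
The variety can often be made smaller. The induction may start at $m=1$, with $X_1=\Spec\kk$ and $u_1=\Hom(P_1,-)$. Also, if $u(P)$ has rank at least two, the summand $\cO(1)^{\oplus2}$ may be dropped from $\cF$ without affecting the proof of Proposition~\ref{step}. The step is then simply
\[
\wX=\PP(u(P))\times\PP^1,\qquad \cL=\cO_{\PP(u(P))}(-1)\boxtimes\cO_{\PP^1}(2).
\]
If $\dim P_m\ge3$ for all $m\ge2$, this gives a variety of dimension $\dim A-n$.
\end{remark}

\section{Examples}

In both examples we use the smaller version of the construction from Remark~\ref{small}.

\subsection{Kronecker quivers}
Let $n=2$ and suppose that $U=\Hom(P_1,P_2)$ has dimension at least two. Then $X=\PP(U)\times\PP^1$, the simple modules go to $\cO$ and $\cO(-1,2)$, and (\ref{ext}) becomes
\[
0\lto U\otimes\cO\lto u(P_2)\lto\cO(-1,2)\lto0.
\]
This is the universal extension, because $\Ext^\bullet(u(P_2),\cO)=0$. For $\dim U=2$ we recover, up to the order of the factors, the exceptional bundle on $\PP^1\times\PP^1$ used in \cite[\S3.1]{O_q} for the quiver of the Ising 3-point function.

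\subsection{Quivers with three vertices}
For $n=3$ the algebra is determined by the composition map $\mu:V\otimes U\to W$, where $U=\Hom(P_1,P_2)$, $V=\Hom(P_2,P_3)$ and $W=\Hom(P_1,P_3)$. Suppose that $\dim U\ge2$ and $\dim V+\dim W\ge2$. Restricting $\mu$ to the tautological line in $U$, we obtain from (\ref{formula}) the vector bundle
\[
\cM=u_2(P_3)=\Ker\Bigl(W\otimes\cO(0,1)^{\oplus2}\,\oplus\,V\otimes\cO(-1,2)\xrightarrow{\ (x,\,y,\,\mu)\ }W\otimes\cO(0,2)\Bigr)
\]
on $\PP(U)\times\PP^1$. The algebra is realized on $X=\PP(\cM)\times\PP^1$, a variety of dimension $\dim U+\dim V+\dim W$. No nondegeneracy condition on $\mu$ is required.

For the Ising quiver this dimension is $6$, and for noncommutative projective planes it is $12$. The special realizations of these algebras in \cite[\S3]{O_q} have the smaller dimensions $3$ and $4$. There, however, the projective modules go to bundles of ranks $1,2,1$, so the simple modules do not all go to line bundles.

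\end{document}
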